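\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[thm]

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\inte}{int}

\title[Essential tangle decompositions with any number of strings]{A short proof that a prime knot can have essential tangle decompositions with any number of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nogueira's theorem that infinitely many prime knots have an $n$-string essential tangle decomposition for every $n\geq 2$. The decomposing spheres lie over arcs in a disk, and winding numbers show that they are essential.
\end{abstract}

\maketitle

\section{Introduction}

An \textit{$n$-string tangle} consists of a $3$-ball $B$ and $n$ disjoint properly embedded arcs in $B$, its \textit{strings}. For $n\geq 2$ it is \textit{essential} if no properly embedded disk in $B$ misses the strings and has strings on both sides. For $n=1$ it is \textit{essential} if the string is knotted. A sphere meeting a knot $K\subset S^3$ transversely in $2n$ points cuts $(S^3,K)$ into two $n$-string tangles, and when both are essential we speak of an \textit{$n$-string essential tangle decomposition} of $K$. A non-trivial knot is \textit{prime} if it has no such decomposition with $n=1$.

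Tangles go back to Conway \cite{Conway}, and essential ones became a tool for constructing prime knots in the work of Kirby and Lickorish \cite{KL}, Lickorish \cite{Lickorish} and Bleiler \cite{Bleiler}. Some knots, such as those of tunnel number one \cite{GR}, have no essential tangle decomposition. For a fixed knot, Mizuma and Tsutsumi \cite{MT} bounded the number of strings in the essential decompositions that have no parallel strings. Nogueira \cite{N1} discovered that the bound fails once parallel strings are allowed. The purpose of this paper is to give a simpler proof of his theorem and its corollary.

\begin{thm}[Nogueira]\label{main}
There are infinitely many prime knots each of which has an $n$-string essential tangle decomposition for every $n\geq 2$.
\end{thm}

\begin{cor}[Nogueira]\label{cor}
There are infinitely many knots each of which has an $n$-string essential tangle decomposition for every $n\geq 1$.
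\end{cor}

The proof in \cite{N1} follows a genus two handlebody-knot through a sequence of isotopies and proves incompressibility in its exterior case by case. A second cut-and-paste argument passes to a knot inside the handlebody. Bleiler's criterion then gives primeness, and JSJ decompositions distinguish the knots. Nogueira later gave two more proofs using branched surfaces \cite{N2,N3}. These also yield surfaces of every genus and, in \cite{N3}, hyperbolic examples; we do not recover those extensions.

Our knots come from the trivial closed $3$-braid $\sigma_1\sigma_2$ by tying a knot $J$ twice into all three strands and once into two of them. The spheres come from a pattern of semicircles in the plane. A single innermost disk argument then reduces essentiality to winding numbers, and primeness to a product of two permutations.

The idea of gaining strings by winding the sphere around a composite companion, so that knotted strings are repeated in parallel, is Nogueira's \cite{N1}. Tangle decompositions of satellite knots were studied earlier by Hayashi, Matsuda and Ozawa \cite{HMO}. Replacing the components of an unlink by knot exteriors is the standard operation of splicing, or infection (see \cite{Budney}), and our inner curve of semicircles is a bi-rainbow meander (see \cite{KLi}). No result of these papers is used below.

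All objects are tame. We use the Schoenflies theorems in dimensions $2$ and $3$, the incompressibility of the boundary of a non-trivial knot exterior, and the additivity of the genus $g$ under connected sum \cite{Rolfsen}. We also use Schubert's inequality \cite{Schubert}: if a knot $K$ lies with winding number $w$ in a solid torus whose core is $J$, then $g(K)\geq |w|\,g(J)$. In Section \ref{arcs} we construct a plane curve and a sequence of arcs crossing it. In Section \ref{knots} we lift these to knots and spheres and prove Theorem \ref{main} and its corollary.

\section{Arcs crossing a closed curve in a disk}\label{arcs}

\begin{defn}
A \textit{configuration} in a disk $D$ consists of the following subsets of $\inte D$:
\begin{itemize}
\item three disjoint simple closed curves, with $c_3$ inside $c_2$ and $c_2$ inside $c_1$;
\item a thin rectangular neighborhood $R$ of an arc that crosses each curve once;
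\item three disjoint small disks, called \textit{spots}, missing $R$ and the curves, with $d_1$ and $d_2$ inside $c_3$ and with $d_3$ between $c_2$ and $c_3$.
\end{itemize}
\end{defn}

The set $c_1\cup c_2\cup c_3\cup R$ cuts $D$ into an outer annulus and three disks. By the Schoenflies theorem, \textit{any two configurations are related by a homeomorphism of the ambient disks}.

We fix the configuration of Figure \ref{fig}(a). Here $D=\{|z|\leq 4\}$, the curves $c_1,c_2,c_3$ are the circles of radii $3,2,1$ about $0$, oriented counterclockwise, and $R$ lies along the negative imaginary axis. The spots $d_1,d_2,d_3$ are centered at $-\frac12,\frac12,\frac32 i$. Replace the three parallel arcs in $R$ by a diagram of the braid $\sigma_1\sigma_2$. The result is a diagram of the unknot, and we call its underlying closed curve $c$. The winding numbers of $c$ about $d_1,d_2,d_3$ are $3,3,2$.

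\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.56, every node/.style={font=\scriptsize}]
\draw[gray] (0,0) circle (4);
\foreach \r in {1,2,3} \draw[thick] (0,0) circle (\r);
\draw[fill=gray!25] (-0.35,-3.3) rectangle (0.35,-0.75);
\node at (0,-2) {$R$};
\fill (-0.5,0) circle (0.1);
\fill (0.5,0) circle (0.1);
\fill (0,1.5) circle (0.1);
\node at (-0.4,0.42) {$d_1$};
\node at (0.4,0.42) {$d_2$};
\node at (0.5,1.58) {$d_3$};
\node at (1.35,-0.3) {$c_3$};
\node at (2.35,-0.3) {$c_2$};
\node at (3.35,-0.3) {$c_1$};
\draw[dashed] (-3.8,1.25) -- (3.8,1.25);
\node at (-3.2,1.6) {$\gamma_2$};
\node at (0,-5.4) {(a)};
\begin{scope}[shift={(5,0)}]
\draw[dashed] (0.2,0) -- (10.8,0);
\node at (10.6,0.35) {$\gamma_5$};
\foreach \r in {0.5,1.5,2.5,3.5,4.5}
  \draw[thick] (5.5-\r,0) arc (180:360:\r);
\foreach \x/\r in {5.5/4.5,5.5/3.5,3.5/0.5,6.5/0.5,6.5/1.5}
  \draw[thick] (\x+\r,0) arc (0:180:\r);
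\draw[fill=gray!25] (5.15,-4.8) rectangle (5.85,-2.2);
\node at (5.5,-3.5) {$R$};
\fill (5.5,-0.25) circle (0.1);
\fill (3.5,0.25) circle (0.1);
\fill (6.5,0.25) circle (0.1);
\node at (5.5,-5.4) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The fixed configuration and the arc $\gamma_2$. (b) The configuration used for $n=5$.}
\label{fig}
\end{figure}

\begin{defn}
Let $\gamma$ be a properly embedded arc in $D$ that misses $R$ and the spots and is transverse to $c$. It cuts $c$ into arcs, which may cross in $R$. One of these arcs \textit{surrounds} $d_i$ if, when closed up by a path in $\gamma$, it has non-zero winding number about $d_i$. In that case the arc and $d_i$ are on the same side of $\gamma$.
\end{defn}

\begin{lem}\label{planar}
For every $n\geq 2$ there is such an arc $\gamma_n$, meeting $c$ in $2n$ points, with the following properties on each of its two sides:
\begin{itemize}
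\item[(a)] every arc of $c$ on that side surrounds some spot;
\item[(b)] some arc of $c$ on that side surrounds all the spots on that side.
\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma_2$ be the chord $\operatorname{Im} z=\frac54$. The two arcs above it surround $d_3$. Each of the two arcs below it passes through $R$, and all passages are counterclockwise, so both arcs surround $d_1$ and $d_2$.

Let $n\geq 3$. Since all configurations are homeomorphic, it is enough to draw one, in a large disk centered at $0$, for which the real diameter has the required properties. (See Figure \ref{fig}(b).) Join the points $1,\ldots,2n$ of the real axis by semicircles as follows:
\begin{align*}
\text{below the axis:}\quad & j \text{ to } 2n+1-j \ \text{ for } 1\leq j\leq n;\\
\text{above the axis:}\quad & 1 \text{ to } 2n,\quad 2 \text{ to } 2n-1,\quad 3 \text{ to } 4,\\
& j \text{ to } 2n+3-j \ \text{ for } 5\leq j\leq n+1.
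\end{align*}
The last family has $n-3$ members, all centered at $n+\frac32$. The semicircles form disjoint simple closed curves. Two of these are the circle $c_1$ through $1$ and $2n$ and the circle $c_2$ through $2$ and $2n-1$. The remaining semicircles form a single curve $c_3$: the point $3$ is joined to $4$, and for $3\leq j\leq 2n-4$ a lower semicircle followed by an upper one leads from $j$ to $j+2$.

Place one spot just below $n+\frac12$, one just above $\frac72$, and one just above $n+\frac32$. All three are inside $c_2$. The vertical rays from them, pointing away from the axis, cross $c_3$ in $n-2$, $1$ and $n-3$ points. Exactly two of these numbers are odd, so exactly two spots are inside $c_3$. Let $R$ cross the three outermost lower semicircles at their lowest points. This completes a configuration.

Below the axis there is one spot. Whatever the braid in $R$, each of the $n$ lower arcs runs from one side of this spot to the other and passes beneath it, so it surrounds the spot. Above the axis, the semicircle from $3$ to $4$ surrounds one spot, the $n-3$ semicircles centered at $n+\frac32$ surround the other, and the two outermost semicircles surround both.
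\end{proof}

\section{Prime knots with essential tangle decompositions for every number of strings}\label{knots}

Write $S^3=\partial(D\times D')$, with $D'$ another disk, and let $\pi\colon S^3\to D$ be the projection. The preimage of an interior point is a circle, that of an arc from an interior point to $\partial D$ is a disk, and that of a properly embedded arc is a sphere. Let $p_i$ be the center of $d_i$. The circle $U_i=\pi^{-1}(p_i)$ is an unknot with tubular neighborhood $\pi^{-1}(d_i)$. Put
\[
W=\pi^{-1}\bigl(D-\inte(d_1\cup d_2\cup d_3)\bigr).
\]
The diagram of Section \ref{arcs}, with heights taken in a short arc of $\partial D'$, defines a curve $K_0\subset W$ with $\pi(K_0)=c$. It is unknotted in $S^3$.

Choose disjoint arcs $\rho_i$ in $\pi(W)$ from $\partial d_i$ to $\partial D$, and let $\mu_i$ be the boundary of the disk $\pi^{-1}(\rho_i)$. Given a non-trivial knot $J$, replace each solid torus $\pi^{-1}(d_i)$ by a copy $X_i$ of the exterior of $J$, gluing a meridian of $J$ to $\mu_i$. This gives a manifold
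\[
M=W\cup X,\qquad X=X_1\cup X_2\cup X_3 .
\]
The complement of $\inte\pi^{-1}(d_i)$ in $S^3$ is a solid torus with meridian $\mu_i$, so any one replacement returns a $3$-sphere. The three replacements take place in disjoint balls, the regular neighborhoods of the sets $\pi^{-1}(d_i\cup\rho_i)$, and each therefore turns its ball into a ball. Hence $M$ is a $3$-sphere, and $V_i=M-\inte X_i$ is a solid torus with core of type $J$ and meridian disk $\pi^{-1}(\rho_i)$.

Let $K=K_J$ be the curve $K_0\subset W$ regarded as a knot in $M$. Counting intersections with $\pi^{-1}(\rho_i)$ shows that every loop $\ell$ in $\inte W$ satisfies
\begin{equation}\label{link}
\lk(\ell,\mu_i)=\pm\bigl(\text{winding number of $\pi(\ell)$ about $d_i$}\bigr),
\end{equation}
both in $M$ and in $S^3$. In particular $K$ has winding numbers $3,3,2$ in $V_1,V_2,V_3$.

For $n\geq 2$, the sphere $S_n=\pi^{-1}(\gamma_n)\subset W$ cuts $(M,K)$ into two $n$-string tangles. Their strings project to the arcs into which $\gamma_n$ cuts $c$.

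\begin{lem}\label{avoid}
Let $F\subset M$ be either a sphere meeting $K$ transversely in two points, or a disk missing $K$ and properly embedded in a ball bounded by some $S_n$. Then $F$ can be moved off $X$ by an isotopy that fixes $K$ and, in the second case, $S_n$.
\end{lem}

\begin{proof}
Use such isotopies to make $F$ meet $\partial X$ transversely in as few circles as possible, and suppose that there is at least one. Some innermost disk $\Delta\subset F$ meets $K$ at most once, because in the case of a sphere there are at least two innermost disks. Say $\partial\Delta\subset\partial X_i$. The torus $\partial X_i$ is incompressible in $X_i$, and every meridian disk of $V_i$ meets $K$ at least twice. So $\partial\Delta$ bounds a disk $\Delta'\subset\partial X_i$.

The sphere $\Delta\cup\Delta'$ meets $K$ at most once, hence not at all, and so it bounds a ball $A$ missing $K$. Each component of $\partial X-\Delta'$ misses $\partial A$ and contains a curve linking $K$, so it lies outside $A$. In the second case $S_n$ also lies outside $A$, since it misses $\partial A$ and meets $K$. Pushing $F\cap A$ across $\Delta'$ now lowers the number of circles, a contradiction. Thus $F$ misses $\partial X$. As $F$ is connected and meets $K$ or $S_n$, it misses $X$.
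\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Schubert's inequality in $V_1$ gives $g(K_J)\geq 3g(J)$. So every $K_J$ is non-trivial, and infinitely many knot types occur as $J$ ranges over the torus knots $T(2,2k+1)$, $k\geq 1$. It remains to show that each $S_n$ gives an essential decomposition of $K=K_J$ and that $K$ is prime.

\medskip
\textit{The tangles are essential.} Let $B$ be a ball bounded by $S_n$, and let $F\subset B$ be a properly embedded disk missing the strings. By Lemma \ref{avoid} we may assume that $F$ misses $X$. It cuts $B$ into two balls.

If the projection of a string $s$ in $B$ surrounds $d_i$, then $s$ and $X_i$ lie in the same one of these balls. Indeed, close up $s$ by an arc of $S_n$ within the ball containing $s$. By \eqref{link} the resulting loop links $\mu_i$, so this ball meets $\mu_i$ and therefore contains $X_i$.

By Lemma \ref{planar}(b), all the $X_i$ contained in $B$ are thus on one side of $F$. By Lemma \ref{planar}(a), all the strings are on that side too. Hence the tangle is essential.

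\medskip
\textit{The knot is prime.} Let $\Sigma\subset M$ be a sphere meeting $K$ transversely in two points. By Lemma \ref{avoid} we may assume that $\Sigma\subset\inte W$, so that $\Sigma$ is also a sphere in $S^3$ meeting $K_0$ twice. If all the $X_i$ are on one side of $\Sigma$, then the ball on the other side lies in $W$. It meets $K$ in a summand of the unknot $K_0$, that is, in an unknotted arc, as required.

Otherwise $\Sigma$ separates $X_3$ from $X_1$ or from $X_2$. The two cases are alike, so assume that it separates $X_3$ from $X_1$. Then $\Sigma$ splits $S^3$ into balls $Q_1\supset U_1$ and $Q_3\supset U_3$. We show that this is impossible.

The group $\pi_1(D-\{p_1,p_3\})$, based in $R$, is free on a loop $a$ about $p_1$ and a loop $b$ about $p_3$, chosen so that $[c_3]=a$ and $[c_1]=[c_2]=ab$. Between its visits to $R$, the curve $c$ runs once along each $c_j$. So $[c]$ is conjugate to $a(ab)^2$. Define a homomorphism to the symmetric group on three letters by
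\[
\varphi(a)=(1\,2\,3),\qquad \varphi(b)=(1\,2).
\]
As $\varphi(ab)$ is a transposition, $\varphi([c])$ is a $3$-cycle.

On the other hand, an arc in $\Sigma$ joining the two points of $\Sigma\cap K_0$ expresses $K_0$ as a product of loops $\ell_1\subset Q_1-U_1$ and $\ell_3\subset Q_3-U_3$. Since $U_i$ is unknotted, $\pi_1(Q_i-U_i)$ is infinite cyclic and generated by a meridian of $U_i$. Now $\ell_3$ does not link $U_1$, so $\ell_1$ links it three times, as $K_0$ does. Likewise $\ell_1$ does not link $U_3$, so $\ell_3$ links it twice. Therefore $\pi(\ell_1)$ and $\pi(\ell_3)$ represent conjugates of $a^3$ and $b^2$. Both lie in the kernel of $\varphi$, so $\varphi([c])=1$. This contradiction shows that $K$ is prime.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $K'$ be the connected sum of $K_J$ with a trefoil. These knots have unbounded genus and, being composite, have $1$-string essential tangle decompositions. Given $n\geq 2$, tie the trefoil in a small ball $Q$ missing $S_n$. Suppose that a disk $F$ separates the strings of one of the two tangles of $K'$ bounded by $S_n$, and make it transverse to $\partial Q$. Each circle of $F\cap\partial Q$ bounds a disk in $F$, so it does not link $K'$, and hence it bounds a disk in $\partial Q-K'$. Surgery along innermost such disks gives a disk with the same boundary as $F$ that misses $Q$ and $K'$. This disk separates the strings of the corresponding tangle of $K_J$, which we have shown to be essential. So $S_n$ gives an essential decomposition of $K'$.
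\end{proof}

\end{document}
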